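\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{set}[thm]{Settings}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Morse integrals on non-K\"{a}hler manifolds]
{On Morse integrals of transcendental classes on non-K\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

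\begin{abstract}
Demailly's transcendental Morse conjecture predicts that a closed real $(1,1)$-form with positive Morse integral on a compact complex manifold is cohomologous to a K\"{a}hler current. We give partial results on non-K\"{a}hler manifolds.

On an arbitrary compact complex manifold, we show that the infimum of the index zero Morse integrals of a class can be approached by changing a given representative only on a compact set near which the class is K\"{a}hler. When such sets have weakly pseudoconvex K\"{a}hler neighbourhoods, and also on iterated generically K\"{a}hler fibrations, we obtain a closed positive current with the predicted Monge--Amp\`{e}re mass. The conjecture itself is not settled.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Demailly's holomorphic Morse inequalities \cite{Dem85} bound the volume of a line bundle from below by an integral of its curvature. They hold on every compact complex manifold. It is conjectured \cite[Conjecture 10.1(i)]{BDPP} that the same bound holds for all real $(1,1)$-classes. In particular, a class with positive Morse integral should contain a K\"{a}hler current.

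Much is known on K\"{a}hler manifolds. The version for differences of nef classes is due to Witt Nystr\"{o}m \cite{WN} in the projective case and to Tosatti \cite{Tos} in general. Liu, Ma, Marinescu and Qin \cite{LMMQ} proved the conjecture on projective manifolds and on K\"{a}hler threefolds. Under a nonvanishing hypothesis on canonical bundles, they proved it on all manifolds of Fujiki class $\mathcal{C}$.

Less is known outside this class. Laeng \cite{Lae} constructed approximately holomorphic sections. Ko{\l}odziej and Tosatti \cite{KT} computed the infimum of the Morse integrals for semipositive classes, and for nef classes in the presence of special Hermitian metrics. Xia and Zhang \cite{XZ} showed that the bounded mass property, on which many pluripotential arguments depend, already fails on a Hopf threefold.

\begin{set}\label{set:intro}
Let $X$ be a compact connected complex manifold of dimension $n\ge 2$ with a Hermitian form $\omega$, and let $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$. For a real $(1,1)$-form $\theta$, let $X(\theta,q)$ be the set where $\theta$ is non-degenerate with exactly $q$ negative eigenvalues, and put
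\[
I_q(\theta):=\int_{X(\theta,q)}(-1)^q\theta^n .
\]
We fix a smooth closed real $(1,1)$-form $u$ with Bott--Chern class $\alpha$, and put
\[
m(\alpha):=\inf_{f\in C^\infty(X,\bR)} I_0(u+dd^cf).
\]
We say that $\alpha$ is {\it K\"{a}hler near} a compact set $K\subset X$ if some smooth representative of $\alpha$ is positive definite at every point of $K$. A complex manifold is {\it weakly pseudoconvex} if it has a smooth plurisubharmonic (psh) exhaustion function.
\end{set}

As in \cite{LMMQ}, we study the comparison inequality
\begin{equation}\label{eq:M}
I_0(u)-I_1(u)\le m(\alpha), \tag{M}
\end{equation}
which is predicted by the conjecture. Our first result needs no hypothesis on $X$. It shows that only the K\"{a}hler regions of $\alpha$ matter for (\ref{eq:M}).

\begin{thm}\label{thm:local}
In Settings \ref{set:intro}, for every $\ep>0$, there is a smooth function $\psi\ge0$ on $X$ such that $\alpha$ is K\"{a}hler near $\supp\psi$ and
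\[
I_0(u+dd^c\psi)\le m(\alpha)+\ep .
\]
\end{thm}

We can treat these regions when they lie in pseudoconvex ones.

\begin{thm}\label{thm:convex}
Assume that, for every compact set $K$ near which $\alpha$ is K\"{a}hler, there are an open set $N\supset K$ and a closed analytic subset $Z\subsetneq X$ such that $N\setminus Z$ is K\"{a}hler and weakly pseudoconvex. Then (\ref{eq:M}) holds.

In particular, (\ref{eq:M}) holds for all $u$ if $X$ has a non-empty Zariski open subset which is K\"{a}hler and weakly pseudoconvex.
\end{thm}

We call a surjective holomorphic map $f\colon Y'\to Y$ of compact connected complex manifolds {\it generically K\"{a}hler} if there is a closed analytic subset $Z\subsetneq Y$ such that $f$ is a submersion over $Y\setminus Z$ and $f^{-1}(Y\setminus Z)$ carries a smooth closed real $(1,1)$-form which is positive on the fibres. Nothing is required over $Z$.

\begin{thm}\label{thm:tower}
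Assume that there are generically K\"{a}hler maps
\[
X=X_l\to X_{l-1}\to\cdots\to X_0=\{\mathrm{point}\}.
\]
Then (\ref{eq:M}) holds for all $u$.
\end{thm}

\begin{cor}\label{cor:current}
Under the assumption of Theorem \ref{thm:convex} or Theorem \ref{thm:tower}, suppose that $I_0(u)>I_1(u)$. Then $\alpha$ contains a closed positive current $T$ whose absolutely continuous part satisfies
\[
\int_XT_{\mathrm{ac}}^n\ge I_0(u)-I_1(u).
\]
\end{cor}

\begin{rem}\label{rem:short}
These results fall short of the conjecture in two respects. We do not prove (\ref{eq:M}) on every compact complex manifold (see Remark \ref{rem:remain}). We also do not prove that $T$ can be taken to be a K\"{a}hler current. That step is the subject of a separate conjecture of Boucksom \cite{Bou}.
\end{rem}

The closest earlier work is \cite{LMMQ}, which treats K\"{a}hler manifolds $X$. Our concern is with non-K\"{a}hler ones, and we use no hypothesis on canonical bundles. From \cite[Section 2]{LMMQ} we take the strategy of cutting off a potential near a small set and comparing spectral counts for non-holomorphic line bundles. The passage from (\ref{eq:M}) to a current follows \cite{Tos} and \cite[Section 5]{LMMQ}, and goes back to Lamari \cite{Lam}. Theorem \ref{thm:local} is proved by Perron's method together with the gluing technique of B{\l}ocki and Ko{\l}odziej \cite{BK}. Lemma \ref{lem:DS} is a quantitative form of an argument of Duval and Sibony \cite{DS}.

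Section 2 collects the analytic tools. The theorems are proved in Section 3. Section 4 contains examples and describes the remaining case.

\section{Preliminaries}

For a real $(1,1)$-form $\theta$, let $\theta^n_+$ be $\theta^n$ where $\theta\ge0$ and $0$ elsewhere. This is a continuous and increasing function of $\theta$, and $I_0(\theta)=\int_X\theta_+^n$.

\begin{rem}\label{rem:facts}
We use the following known results.
\begin{enumerate}
\item[(i)] (\cite[Chapter III, \S3]{DemBook}) Let $K$ be a compact subset of a Hermitian manifold $(N,\omega)$. Let $\varphi$ run over a uniformly bounded family of $\omega$-psh functions, and let $w$ run over a family of $\omega$-psh functions which is bounded in $L^1_{\mathrm{loc}}$. Then the integrals $\int_K|w|(\omega+dd^c\varphi)^j\wedge\omega^{n-j}$ are bounded.
\item[(ii)] (\cite{CZ}) Let $\omega'$ be a Hermitian form and $\psi$ a smooth function on $X$. Then the largest $\omega'$-psh function which is at most $\psi$ is of class $C^{1,1}$.
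\item[(iii)] (cf.\ \cite[\S1]{EGZ}) Let $\theta$ be a continuous real $(1,1)$-form. A bounded upper semicontinuous function $\varphi$ is $\theta$-psh if and only if $\theta+dd^cq\ge0$ at $x$ whenever a smooth function $q$ touches $\varphi$ from above at $x$.
\item[(iv)] (\cite{Dem85}, \cite[Theorem 3.2.9]{MM}) Let $L$ be a holomorphic Hermitian line bundle with Chern form $\theta$ near a relatively compact smooth domain $U$. Let $n_q(k,\lambda)$ be the number of Dirichlet eigenvalues at most $\lambda k$ of the Kodaira Laplacian on $L^k$-valued $(0,q)$-forms on $U$. Then the upper and lower limits of $n!\,k^{-n}n_q(k,\lambda)$ for $k\to\infty$ both tend to $\int_{U(\theta,q)}(-1)^q\theta^n$ as $\lambda\to0^+$.
\item[(v)] For a smooth function $b$ on a ball $B(x,r)\subset\bC^n$, we have
\[
|b(x)|^2\le C_n\Bigl(r^{-2n}\int_{B(x,r)}|b|^2+r^2\sup_{B(x,r)}|\db b|^2\Bigr).
\]
\end{enumerate}
We also use H\"{o}rmander's $L^2$-estimate on Stein manifolds with an arbitrary K\"{a}hler metric \cite[Chapter VIII, \S6]{DemBook}.
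\end{rem}

\begin{lem}\label{lem:min}
Let $\theta$ be a smooth real $(1,1)$-form and $\mu$ a positive volume form. Let $f,g$ be smooth functions near a compact set $F$ which satisfy the inequality $(\theta+dd^c\,\cdot\,)^n_+<\mu$ on $F$. Then, for every $\ep>0$, there are $c\in(0,\ep)$ and a smooth function $h$ satisfying the same inequality on $F$ such that
\[
\min(f-c,g)-\ep\le h\le\min(f-c,g),
\]
with equality on the right where $|f-g|\ge2\ep$.
\end{lem}

\begin{proof}
Let $c$ be a regular value of $f-g$. Take a smooth function $\tau$ with $\tau(t)=\min(t,0)$ for $|t|\ge1$ and $\tau''<0$ on $(-1,1)$. For $0<s<\ep$, put $h=g+s\tau((f-c-g)/s)$. Then
\[
dd^ch=\tau'dd^cf+(1-\tau')dd^cg+s^{-1}\tau''\,d(f-g)\wedge d^c(f-g).
\]
By compactness there is $a>0$, independent of $s$, such that $h$ satisfies the inequality where $\tau'\notin[a,1-a]$. At the other points $-\tau''$ is bounded below by a positive constant, and so is $|d(f-g)|$ for small $s$. Hence $\theta+dd^ch$ has a negative eigenvalue there when $s$ is small.
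\end{proof}

The next lemma cuts off a potential at a small cost (cf.\ \cite[Lemma 2.4]{LMMQ}).

\begin{lem}\label{lem:cut}
Let $\psi\ge0$ be a smooth function with compact support $K$ in an open set $N\subset X$, and let $\omega'$ be a Hermitian form on $N$. Let $w_j\le0$ be continuous $\omega'$-psh functions on $N$, bounded in $L^1_{\mathrm{loc}}$, such that $w_j$ is smooth on $\{w_j>-j\}$. Then there are smooth functions $\psi_j\ge0$ with $\supp\psi_j\subset K\cap\{w_j>-j\}$ and
\[
I_0(u+dd^c\psi_j)\le I_0(u+dd^c\psi)+O(1/j).
\]
\end{lem}

\begin{proof}
Take a smooth $\zeta\ge0$ with $\zeta=0$ on $(-\infty,-2/3]$ and $\zeta=1$ on $[-1/3,\infty)$. Take a smooth convex increasing $\chi$ which is constant on $(-\infty,-5/6]$ and equals the identity on $[-3/4,\infty)$. The functions $g_j=\chi(w_j/j)$ are smooth and $\omega'$-psh, with values in $[-1,0]$. Put $\psi_j=\zeta(g_j)\psi$. On $K$ we have
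\[
u+dd^c\psi_j\le C\bigl(2\omega'+dd^cg_j+dg_j\wedge d^cg_j\bigr)\le C'\bigl(2\omega'+dd^ce^{g_j}\bigr),
\]
and $\psi_j=\psi$ on $\{w_j>-j/3\}$. Therefore
\[
I_0(u+dd^c\psi_j)-I_0(u+dd^c\psi)\le\frac{C''}{j}\int_K|w_j|\,(2\omega'+dd^ce^{g_j})^n,
\]
and Remark \ref{rem:facts}(i) applies.
\end{proof}

The following is a form of \cite[Theorem 2.2]{LMMQ}. We include a short proof in which $X$ need not be K\"{a}hler.

\begin{prop}\label{prop:spectral}
Let $\psi\ge0$ be a smooth function whose support lies in a Stein open subset of $X$. Then $I_0(u)-I_1(u)\le I_0(u+dd^c\psi)$.
\end{prop}

\begin{proof}
Take closed real $2$-forms $e_i$ with integral classes which form a basis of $H^2(X,\bR)$. Each $e_i^{0,2}$ is $\db$-exact on the Stein open set. After adding exact forms, we may thus assume that $e_i^{0,2}=0$ near $\supp\psi$. Write $[u]=\sum a_i[e_i]$. Let $L_k$ be a smooth Hermitian line bundle with a unitary connection whose Chern form is
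\[
ku-\sum_i(ka_i-\lfloor ka_i\rfloor)e_i,
\]
and let $D$ be the $(0,1)$-part of the connection. Let $\|\cdot\|$ be the $L^2$-norm, and let $\|\cdot\|_\psi$ be the $L^2$-norm with the weight $e^{-k\psi}$. The operator $D^2$ is multiplication by a uniformly bounded form which vanishes on $\supp\psi$. Hence
\begin{equation}\label{eq:D2}
\|\cdot\|_\psi\le\|\cdot\|,\qquad \|D^2s\|\le C\|s\|_\psi .
\end{equation}

Let $n_0(\lambda)$, $n_0^\psi(\lambda)$ and $n_1(\lambda)$ be the numbers of eigenvalues at most $\lambda k$ of the quadratic forms $\|Ds\|^2$, $\|Ds\|_\psi^2$ and $\|Df\|^2+\|D^*f\|^2$. Here $s$ is a section, $f$ is a $(0,1)$-form, and the second form is taken relative to $\|\cdot\|_\psi$.

\begin{claim}
As $k\to\infty$ and then $\lambda\to0$, these numbers multiplied by $n!\,k^{-n}$ tend to $I_0(u)$, $I_0(u+dd^c\psi)$ and $I_1(u)$ respectively.
\end{claim}

\begin{proof}[Proof of Claim]
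On a ball where $u=dd^cp$, we can identify $L_k$ with the trivial bundle with the weight $e^{-kp}$ so that $D-\db$ is a uniformly bounded operator of order zero. For the lower bounds, apply Remark \ref{rem:facts}(iv) and the min-max principle to finitely many disjoint small domains whose union has almost full measure. For the upper bounds, cover $X$ by small domains $U_a$ whose measures add up to almost that of $X$. Take $\chi_a\in C_c^\infty(U_a)$ with $\sum\chi_a^2=1$, and use the isometry $s\mapsto(\chi_as)_a$. In both comparisons an eigenvalue bound $\lambda k$ is replaced by at most $4\lambda k+O(1)$.
\end{proof}

Let $V$ and $V_\psi$ be the spans of the eigensections counted by $n_0(\lambda)$ and $n_0^\psi(\lambda)$. Let $0\ne s\in V$ be orthogonal to $V_\psi$ for $\|\cdot\|_\psi$. Then
\[
\lambda k\|s\|_\psi^2\le\|Ds\|_\psi^2\le\|Ds\|^2 .
\]
Thus $f=Ds$ is non-zero. By (\ref{eq:D2}) and $s\in V$, we have
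\[
\|Df\|^2+\|D^*f\|^2\le\Bigl(\frac{C^2}{\lambda k}+\lambda k\Bigr)\|f\|^2 .
\]
For large $k$ this gives $n_1(2\lambda)\ge n_0(\lambda)-n_0^\psi(\lambda)$, and the claim finishes the proof.
\end{proof}

\section{Proof of Theorems}

\subsection{Localisation to K\"{a}hler regions}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose a smooth function $\psi_0>0$ and smooth volume forms $\mu,\mu'$ such that
\[
(u+dd^c\psi_0)^n_+<\mu<\mu',\qquad \int_X\mu'<m(\alpha)+\ep/2 .
\]
Fix $A>0$ with $u<A\omega$. Let $\delta>0$ be a constant to be chosen at the end, and put $\theta=u-\delta\omega$. Consider
\[
\cS:=\{\psi\in C^\infty(X,\bR)\mid \psi>0,\ (\theta+dd^c\psi)^n_+<\mu\},\qquad \Psi:=\inf_{\psi\in\cS}\psi .
\]
We have $\psi_0\in\cS$, so $\Psi$ is upper semicontinuous and $0\le\Psi\le\psi_0$. By Lemma \ref{lem:min}, any two members of $\cS$ have a common lower bound in $\cS$. By compactness we obtain:
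\begin{itemize}
\item[($*$)] If $q$ is continuous and $q>\Psi$ on a compact set $F$, then some $\psi\in\cS$ satisfies $\psi<q$ on $F$ and $\psi\le\psi_0$ on $X$.
\end{itemize}

\begin{claim}\label{claim:sub}
If a smooth function $q$ touches $\Psi$ from above at a point $x$ with $\Psi(x)>0$, then $\theta+dd^cq\ge0$ at $x$. Moreover, $\Psi$ is $A\omega$-psh.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that $\theta+dd^cq$ has a negative eigenvalue at $x$. Take coordinates $z$ centred at $x$. For small $a,r>0$, the function $q'=q+a(|z|^2-r^2/2)$ is positive on $\{|z|\le r\}$, and $\theta+dd^cq'$ has a negative eigenvalue there. By ($*$), some $\psi\in\cS$ is smaller than $q'$ on $\{|z|=r\}$. Apply Lemma \ref{lem:min} to $\psi$ and $q'$ on the ball with a small parameter, and extend the result by $\psi-c$. We get a member of $\cS$ whose value at $x$ is at most $q'(x)<\Psi(x)$, a contradiction.

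If $q$ touches $\Psi$ from above at a zero $x$ of $\Psi$, then $q$ has a local minimum at $x$, so $dd^cq\ge0$ there. The last assertion now follows from Remark \ref{rem:facts}(iii).
\end{proof}

Let $K_0$ be the closure of $\{\Psi>0\}$.

\begin{claim}\label{claim:kahler}
The class $\alpha$ is K\"{a}hler near $K_0$.
\end{claim}

\begin{proof}[Proof of Claim]
Take finitely many coordinate balls $B_i''\Subset B_i'\Subset B_i$ such that the $B_i''$ cover $X$. Near $\overline{B_i'}$, for small $r>0$, put
\[
M_{i,r}(x)=\max_{|y|\le r}\Psi(x+y),\qquad g_i=M_{i,2r}*\varrho_r,
\]
where $\varrho_r\ge0$ is a mollifier supported in the ball of radius $r$. Then $M_{i,r}\le g_i\le M_{i,3r}$.

The function $\Psi+C|z|^2$ is bounded and psh for some $C$. Its maximum on a ball of radius $r$ is therefore bounded, increasing and convex in $\log r$. Hence $M_{i,\lambda r}-M_{i,r}\to0$ uniformly as $r\to0$ for each fixed $\lambda>1$. Small balls in different charts are comparable, so $g_i-g_j\to0$ uniformly on $\overline{B_i'}\cap\overline{B_j'}$.

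Suppose that $q$ touches $M_{i,2r}$ from above at a point $x$ with $M_{i,2r}(x)>0$. Then a translate of $q$ touches $\Psi$ from above at a point within distance $2r$ of $x$ at which $\Psi>0$. For small $r$, Claim \ref{claim:sub} gives $u+dd^cq\ge\delta\omega/2$ at $x$. By Remark \ref{rem:facts}(iii) and convolution, we have $u+dd^cg_i\ge\delta\omega/3$ at all points of $B_i'$ whose coordinate distance from $\{\Psi>0\}$ is less than $r$. This includes $K_0\cap B_i'$.

Take smooth functions $-1\le\chi_i\le0$ with $\chi_i=0$ on $B_i''$ and $\chi_i=-1$ near $\partial B_i'$. Take $a>0$ with $a\,dd^c\chi_i\ge-\delta\omega/6$, and then take $r$ so small that $|g_i-g_j|<a/3$. The regularised maximum $g$ of the functions $(g_i+a\chi_i)|_{B_i'}$, with a small parameter, is smooth on $X$ \cite[Chapter I, \S5.E]{DemBook}. It satisfies $u+dd^cg\ge\delta\omega/6$ on $K_0$.
\end{proof}

Next we check that $\theta_+^n\le\mu$ on $X\setminus K_0$. Otherwise there are a closed coordinate ball $\{|z|\le r\}$ disjoint from $K_0$ and $a>0$ such that $(\theta-a\,dd^c|z|^2)^n_+>\mu$ on it. By ($*$), some $\psi\in\cS$ is smaller than $ar^2$ on this ball. Then $\psi+a|z|^2$ has an interior minimum. At that point $(\theta+dd^c\psi)^n_+>\mu$, which is absurd.

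By Claim \ref{claim:kahler}, there are open sets $K_0\subset O_1\Subset O$ such that a representative of $\alpha$ is positive on $O$. Take $0\le b\in C^\infty_c(O)$ with $b=1$ near $\overline{O_1}$. For small $t>0$ we have $(\theta+t\,dd^cb)^n_+<\mu'$ on $X\setminus O_1$. By ($*$), choose $\psi\in\cS$ with $\psi\le\psi_0$ and $\psi<t/2$ on $X\setminus O_1$. Apply Lemma \ref{lem:min} to $\psi$ and $tb$ on $X\setminus O_1$, with a parameter much smaller than $t$ and $\min\psi$, and extend the result by $\psi-c$. We get a smooth function $\psi_1$ with
\[
0\le\psi_1\le\psi_0,\qquad \supp\psi_1\subset O,\qquad (u-\delta\omega+dd^c\psi_1)^n_+<\mu' .
\]

It remains to remove the term $\delta\omega$. Let $P$ be the largest $A\omega$-psh function which is at most $\psi_1$. Then $0\le P\le\psi_1$, and $P$ is of class $C^{1,1}$ by Remark \ref{rem:facts}(ii). Put $H=u+dd^cP$, and consider a point where $P$ is twice differentiable.

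If $P<\psi_1$ at this point, then $A\omega+dd^cP$ is degenerate there, since otherwise $P$ could be increased nearby. Thus $H^n_+=0$. If $P=\psi_1$, then $dd^cP\le dd^c\psi_1$, so $(H-\delta\omega)^n_+<\mu'$. Wherever $H\ge0$, a comparison of eigenvalues gives
\[
H^n\le(H-\delta\omega)^n_++n\delta\,H^{n-1}\wedge\omega .
\]
Therefore
\[
\int_XH^n_+\le\int_X\mu'+n\delta\int_X(A\omega+dd^cP)^{n-1}\wedge\omega .
\]
Since $0\le P\le\psi_0$, the last integral is bounded independently of $\delta$ by Remark \ref{rem:facts}(i). We choose $\delta$ so that $\int_XH^n_+<m(\alpha)+\ep$.

Finally, we regularise $P$ by a partition of unity and convolutions. The regularisations are non-negative and supported in $O$, and their second derivatives converge boundedly almost everywhere. By dominated convergence, one of them is the required function.
\end{proof}

\subsection{Stein open subsets of weakly pseudoconvex K\"{a}hler manifolds}

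We now construct the functions to which Lemma \ref{lem:cut} will be applied. We begin with a local statement.

\begin{lem}\label{lem:DS}
Let $\Omega\subset\bC^n$ be a pseudoconvex open set and $\phi_0$ a smooth psh function on $\Omega$. Let $\sigma\ge0$ be a continuous function such that $\phi=\phi_0+\sigma$ is pluriharmonic on $S=\{\sigma>0\}$. Let $\Omega'\Subset\Omega$ and $\eta>0$. For all large $k$, there is a function $v\colon\Omega'\to[-\infty,\infty)$, pluriharmonic where it is finite, with the following properties.
\begin{enumerate}
\item[(i)] The function $e^{kv}$ is of class $C^1$, and $e^{kv}+|\nabla e^{kv}|\le e^{k(\phi+\eta)}$.
\item[(ii)] On $\{\sigma>\eta\}$ we have $k(v-\phi)=\Real F$, where $F$ is holomorphic and $|F|^2\le e^{-k(\sigma-\eta)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Take pseudoconvex open sets $\Omega'\Subset\Omega_3\Subset\Omega_2\Subset\Omega_1\Subset\Omega$. We use the following construction twice.

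Let $i\in\{1,2\}$ and $\ep>0$. Let $G$ be holomorphic on $\Omega_i\cap\{\sigma>\ep\}$ with $|G|^2\le e^{k(\phi+\ep)}$. Let $0\le\zeta\le1$ be a smooth function of $\sigma$ which is $0$ for $\sigma\le2\ep$ and $1$ for $\sigma\ge3\ep$. Then $|\db(\zeta G)|^2\le Ce^{k(\phi_0+4\ep)}$. H\"{o}rmander's estimate with the weight $k\phi_0+|z|^2$ and Remark \ref{rem:facts}(v) give, for large $k$, a holomorphic function $s$ on $\Omega_i$ such that
\begin{equation}\label{eq:sG}
|s-\zeta G|^2\le e^{k(\phi_0+5\ep)}\quad\text{on }\Omega_{i+1}.
\end{equation}

We first take $i=1$ and $\ep=\eta/49$, in order to deal with the periods of $d^c\phi$. The set $S$ is Stein, since $-\log\sigma$ is psh on it. The set $V=\Omega_1\cap\{\sigma>\ep\}$ is relatively compact in $S$, so the image $\Lambda$ of $H_1(V,\bZ)$ in $H_1(S,\bR)$ is finitely generated. Every class in $H^1(S,\bC)$ contains a closed holomorphic $1$-form. Hence every homomorphism $\Lambda\to\bR$ is the period map of $d^ce$ for some pluriharmonic function $e$ on $S$.

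We can therefore find finitely many pluriharmonic functions $e_j$ with $|e_j|\le\ep$ on $V$ such that $0$ is a convex combination of the $e_j$ and each $d^c(\phi+e_j)$ has rational periods on $\Lambda$. For a large and divisible $k_0$, we have $e^{k_0(\phi+e_j)}=|G_j|^2$ with $G_j$ holomorphic on $V$. Let $f_j$ be the function given by (\ref{eq:sG}). On $V'=\Omega_2\cap\{\sigma>\eta/7\}$ we have $|f_j/G_j-1|\le1/2$. Thus $|f_j|$ is bounded below by a positive constant on $V'$, and
\[
\phi=\sum_ja_j\log|f_j|^2+\Real H\quad\text{on }V'
\]
for some real numbers $a_j$ and some holomorphic function $H$.

Now let $k$ be arbitrary, and choose $c_j\in[1,2)$ with $ka_j-c_j\in\bZ$. The function $G=e^{kH/2}\prod f_j^{ka_j-c_j}$ is holomorphic on $V'$ and satisfies $|G|^2\prod|f_j|^{2c_j}=e^{k\phi}$. For large $k$, apply (\ref{eq:sG}) with $i=2$ and $\ep=\eta/7$, and put
\[
v=\frac1k\log\Bigl(|s|^2\prod_j|f_j|^{2c_j}\Bigr).
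\]
We have $|s|^2\le Ce^{k(\phi+5\eta/7)}$ on $\Omega_3$, so Cauchy's estimate gives (i). On $\{\sigma>\eta\}$ we have $|s/G-1|^2\le Ce^{-k(\sigma-5\eta/7)}$, so (ii) holds with $F=2\log(s/G)$.
\end{proof}

In the rest of this subsection, $(N,\kappa)$ is a K\"{a}hler manifold of any dimension $n\ge1$ with a smooth psh exhaustion $\rho$. We put $N_c=\{\rho<c\}$.

\begin{defn}
Let $h$ be a smooth function on $N$ with $\kappa-dd^ch>0$ on $\overline{N_c}$. A continuous function $w$ on $N_c$ is {\it $h$-admissible} if $w\ge-h$ and $\kappa+dd^cw=0$ on $\{w>-h\}$.
\end{defn}

Such a function is $\kappa$-psh, and it is smooth on $\{w>-h\}$. The next lemma lowers the bound $-h$ by an amount which does not depend on $w$.

\begin{lem}\label{lem:step}
Let $w$ be $h$-admissible on $N_c$. Let $\vartheta\ge0$ be a smooth function with compact support in a coordinate ball $B$. Assume that
\[
\kappa-dd^c(h+s\vartheta)>0\quad\text{on }\overline{N_c}\quad\text{for }0\le s\le2n+1 .
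\]
Let $c'<c$, and let $E\subset N_{c'}\cap\{w>-h\}$ be a finite set. Then, for every small $\ep>0$, there is an $(h+\vartheta-\ep)$-admissible function $w'$ on $N_{c'}$ such that $w'\le w+\ep$ everywhere and $w'\ge w-\ep$ on $E$.
\end{lem}

\begin{proof}
Put $L=2n+6$ and $\eta=\ep/(L+1)$. Take $c'<c_1<c$, balls $\supp\vartheta\subset B_1\Subset B_2\Subset B$, and a function $0\le\chi\le1$ in $C_c^\infty(B_2)$ which equals $1$ on $B_1$. Write $\kappa=dd^cp$ on $B$. We apply Lemma \ref{lem:DS} to
\[
\Omega=B\cap N_c,\qquad \phi_0=p-h,\qquad \sigma=w+h,
\]
with a set $\Omega'$ containing the closure of $B_2\cap N_{c_1}$. All limits below are for $k\to\infty$.

On $W=N_{c_1}\cap(B_1\cup\{\sigma>2\eta\})$, put
\[
\tilde w=w+\chi(v-\phi),\qquad \tilde\sigma=\tilde w+h+\vartheta,\qquad O=\{x\in W\mid\tilde\sigma(x)>4\eta\}.
\]
The function $\tilde\sigma$ is continuous with values in $[-\infty,\infty)$. It satisfies $\tilde\sigma\le\sigma+\vartheta+\eta$ by (i). Hence $\sigma>3\eta$ on $O\setminus\supp\vartheta$, and the closure of $O$ in $N_{c_1}$ lies in $W$.

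On $O\cap B_1$ we have $\kappa+dd^c\tilde w=0$. On the rest of $O$ we have
\[
\kappa+dd^c\tilde w=k^{-1}dd^c\Real(\chi F),
\]
which tends to $0$ uniformly by (ii) and Cauchy's estimate. For large $k$, the Levi forms of $-\tilde\sigma$ and $-\tilde\sigma-2n\vartheta$ on $O$ are therefore bounded below by a fixed positive multiple of $\kappa$. In particular, $O$ is Stein, with the exhaustion $-\log(\tilde\sigma-4\eta)-\log(c_1-\rho)$.

The form $a=F\db\chi$, extended by zero, is smooth, $\db$-closed and uniformly bounded on $O$. On its support we have $\vartheta=0$ and $|F|^2e^{k\tilde\sigma}\le e^{2k\eta}$. The Ricci curvature of $\kappa$ is bounded on $N_c$. Thus H\"{o}rmander's estimate gives a smooth function $b$ on $O$ with
\begin{equation}\label{eq:b}
\db b=a,\qquad \int_O|b|^2e^{k(\tilde\sigma+2n\vartheta)}\kappa^n\le Ce^{2k\eta}.
\end{equation}

\begin{claim}
The function $b$ is bounded on $N_{c'}\cap\{\tilde\sigma\ge L\eta\}$, uniformly in $k$.
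\end{claim}

\begin{proof}[Proof of Claim]
Let $x$ be a point of this set, and put $r=e^{-k(\vartheta(x)+\eta)}$. We work in a fixed finite set of charts. We show that $B(x,r)\subset W$ and that $\tilde\sigma\ge\tilde\sigma(x)-o(1)$ on $B(x,r)$, uniformly in $x$.

If $\sigma(x)>3\eta$, this holds because $\tilde\sigma=\sigma+\vartheta+o(1)$ on $\{\sigma>2\eta\}$. If $\sigma(x)\le3\eta$, then $x\in\supp\vartheta$, and $\tilde\sigma=v-\phi_0+\vartheta$ on $B(x,r)$. By (i), the function $e^{kv}$ differs from $e^{kv(x)}$ on this ball by at most
\[
re^{k(\phi_0(x)+5\eta)}=e^{k(\phi_0(x)-\vartheta(x)+4\eta)}\le\tfrac12e^{kv(x)},
\]
which gives the assertion.

In particular, $B(x,r)\subset O$. By (\ref{eq:b}), we obtain
\[
r^{-2n}\int_{B(x,r)}|b|^2\le Ce^{2nk(\vartheta(x)+\eta)}\,e^{2k\eta}\,e^{-k(L\eta+2n\vartheta(x)-\eta)}\le C .
\]
The claim follows from Remark \ref{rem:facts}(v).
\end{proof}

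The function $w''=\tilde w-k^{-1}\Real b$ satisfies $\kappa+dd^cw''=0$ on $O$. Put $h'=h+\vartheta-\ep$. We define $w'=\max(w'',-h')$ on $N_{c'}\cap\{\tilde\sigma>L\eta\}$, and $w'=-h'$ on the rest of $N_{c'}$. On the first set we have
\[
w''+h'=\tilde\sigma-(L+1)\eta+o(1),
\]
which is negative near its boundary in $N_{c'}$. Hence $w'$ is continuous and $h'$-admissible. The upper bound follows from $\tilde w\le w+\eta$ and $-h\le w$. If $\ep$ is small, then $\tilde\sigma>L\eta$ and $w''=w+o(1)$ on $E$, which gives the lower bound.
\end{proof}

\begin{prop}\label{prop:stein}
Let $K\subset N$ be compact. Then there are an open neighbourhood $N'$ of $K$ and continuous $\kappa$-psh functions $w_j\le0$ on $N'$ for $j\ge2$, bounded in $L^1_{\mathrm{loc}}$, such that $\{w_j>-j\}$ is Stein and $w_j$ is smooth on it.
\end{prop}

\begin{proof}
Take $c$ with $K\subset N_c$. Let $N'$ be the union of the finitely many components of $N_c$ which meet $K$, and let $E$ consist of one point from each. Near each point of $E$, take a potential $p$ of $\kappa$ with a non-degenerate minimum $0$ there. For small $\ep_0\in(0,1/2)$, let $w$ be $\max(0,\ep_0-p)$ near $E$ and $0$ elsewhere. This function is $0$-admissible on $N_{c+1}$, and it is positive on $E$.

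Take smooth functions $\chi_1,\ldots,\chi_m\ge0$, compactly supported in coordinate balls, whose sum is $1$ near $\overline{N_{c+1}}$. We apply Lemma \ref{lem:step} with $\vartheta=t\chi_1,\ldots,t\chi_m$ in turn, and repeat this cycle. At each stage, $h$ equals $t(\chi_1+\cdots+\chi_i)$ plus a constant near $\overline{N_{c+1}}$ for some $i$. Thus one small $t>0$ satisfies the hypothesis of the lemma at every stage.

We perform $\lceil j/t\rceil$ cycles, decreasing the level from $c+1$ to $c$. We choose the successive numbers $\ep$ so small that their sum is at most $1/2$ and $E$ stays in $\{w>-h\}$. The resulting function $w$ is admissible on $N_c$ for a constant $h\ge j-1/2$. It satisfies $w\le1$ everywhere and $w\ge-1/2$ on $E$.

Put $w_j=\max(w-1,-j)$ on $N'$. These functions are $\kappa$-psh, non-positive and bounded below on $E$. Hence they are bounded in $L^1_{\mathrm{loc}}(N')$. On $\{w_j>-j\}$ we have $dd^cw_j=-\kappa$, so $-\log(w_j+j)-\log(c-\rho)$ is a strictly psh exhaustion of this set.
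\end{proof}

\subsection{Comparison of Morse integrals}

Let $\psi\ge0$ be a smooth function. We say that we {\it shrink} its support when we replace $\psi$ by one of the functions $\psi_j$ of Lemma \ref{lem:cut}. This increases $I_0(u+dd^c\psi)$ by as little as we wish.

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Take $\psi$ as in Theorem \ref{thm:local}, and take $N$ and $Z$ for $K=\supp\psi$. There is a quasi-psh function $w\le0$ on $X$ which is smooth outside $Z$ and has logarithmic poles along $Z$ \cite[Lemma 2.1]{DP}. Using $\max(w,-j)$, we shrink the support of $\psi$ into $N\setminus Z$. Using Proposition \ref{prop:stein} on $N\setminus Z$, we shrink it into a Stein open set. Proposition \ref{prop:spectral} now gives $I_0(u)-I_1(u)\le m(\alpha)+2\ep$, and $\ep$ is arbitrary. For the last statement, take $N=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Every smooth representative of $\alpha$ has the form $u+dd^c\psi$ with $\psi\ge0$. Let $f_i\colon X_i\to X_{i-1}$ and $\pi_i\colon X\to X_i$ be the given maps and their compositions. We show by induction on $i$ that the support of $\psi$ can be shrunk into $\pi_i^{-1}(O_i)$ for some Stein open set $O_i\subset X_i$. The case $i=l$ and Proposition \ref{prop:spectral} then give (\ref{eq:M}).

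The case $i=0$ is trivial. Suppose that we have $O_{i-1}$, and let $Z\subset X_{i-1}$ be the analytic set attached to $f_i$. Take a holomorphic function $g$ on $O_{i-1}$ which vanishes on $Z\cap O_{i-1}$ but on no component of $O_{i-1}$. Using the truncations of $\log|g\circ\pi_{i-1}|-C$, we shrink the support into the inverse image of the Stein open set $\{g\ne0\}$.

The support then lies over a sublevel set $V$ of a smooth strictly psh exhaustion of $\{g\neq0\}$. The manifold $N=f_i^{-1}(V)$ is weakly pseudoconvex, since $f_i$ is proper. It is also K\"{a}hler: add to the given closed form a large multiple of the pull-back of the Levi form of the exhaustion.

Apply Proposition \ref{prop:stein} to $\pi_i(\supp\psi)\subset N$. The map $\pi_i$ is a submersion on a dense open set. Hence the non-positive $\pi_i^*\kappa$-psh functions $w_j\circ\pi_i$ are bounded in $L^1$ on some open subset of each component of $\pi_i^{-1}(N')$. They are therefore bounded in $L^1_{\mathrm{loc}}$. Lemma \ref{lem:cut} completes the induction with $O_i=\{w_j>-j\}$.
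\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:current}]
By (\ref{eq:M}) we have $m(\alpha)>0$. Let $\nu$ be a smooth volume form of mass $m(\alpha)$. It is enough to find a closed positive current $T\in\alpha$ with $T_{\mathrm{ac}}^n\ge\nu$.

For a Hermitian form $\gamma$, put $\nu_\gamma=(\nu/\gamma^n)^{1/n}\gamma^n$. Suppose that $\gamma$ is Gauduchon. Then we can solve $(u+dd^cf)\wedge\gamma^{n-1}=c\,\nu_\gamma$ for a smooth function $f$ and a constant $c$. The inequality of arithmetic and geometric means gives $(u+dd^cf)^n_+\le\max(c,0)^n\nu$. Hence $c\ge1$, that is,
\begin{equation}\label{eq:gaud}
\int_Xu\wedge\gamma^{n-1}\ge\int_X\nu_\gamma .
\end{equation}

Let $\cK$ be the closed convex set of positive $(1,1)$-currents $S$ such that $S\wedge\gamma^{n-1}\ge\nu_\gamma$ for all Hermitian forms $\gamma$. It contains every Hermitian form whose top power is $\nu$. Its members satisfy $S_{\mathrm{ac}}^n\ge\nu$, as we see by letting $\gamma$ run over a countable dense set. For a Gauduchon form $\gamma$, the set
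\[
\cK_\gamma=\Bigl\{S\in\cK\Bigm|\int_X(S-u)\wedge\gamma^{n-1}\le0\Bigr\}
\]
is weakly compact. By (\ref{eq:gaud}), it contains $(\nu/\gamma^n)^{1/n}\gamma$.

Suppose that finitely many sets $\cK_{\gamma_1},\ldots,\cK_{\gamma_r}$ have empty intersection. By separation in $\bR^r$, there is a convex combination $\gamma^{n-1}$ of the forms $\gamma_i^{n-1}$ with $\cK_\gamma=\emptyset$. This is impossible, since $\gamma$ is again Gauduchon. Hence some $S$ lies in all the sets $\cK_\gamma$.

Thus $u-S$ defines a positive functional on the space of smooth real $dd^c$-closed $(n-1,n-1)$-forms. This space contains a strictly positive form by Gauduchon's theorem. By the Hahn--Banach theorem, the functional extends to a positive current $R$. The current $S+R-u$ annihilates all $dd^c$-closed forms. Since $dd^c$ has closed range on distributions, this current is $dd^c$-exact. We take $T=S+R$.
\end{proof}

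\section{Examples}

\begin{eg}
Let $W$ be a compact K\"{a}hler manifold. Let $L$ be a line bundle on $W$ with a non-zero meromorphic section and with $c_1(L)\ne0$ in $H^2(W,\bR)$. Let $X$ be the quotient of the complement of the zero section of $L$ by multiplication by $2$.

The fibres of $X\to W$ are elliptic curves which are homologous to zero over $\bR$, so $X$ is not K\"{a}hler. The fibration is trivial outside the zeros and poles of the section. Hence Theorem \ref{thm:tower} applies to $X$, and to every manifold with a generically K\"{a}hler map onto $X$. The Hopf threefold considered in \cite{XZ} is of this type, up to the choice of the multiplier. Thus the theorem covers manifolds without the bounded mass property.
\end{eg}

\begin{eg}
Let $G=\bC^n/\Lambda$ be a connected abelian complex Lie group. It has a flat K\"{a}hler metric, and the square of the distance to the real span of $\Lambda$ is a psh exhaustion. By Theorem \ref{thm:convex}, the inequality (\ref{eq:M}) holds on every smooth compactification of $G$ with analytic boundary. The same is true for the compactifications of $G\times W$ with $W$ compact K\"{a}hler. The compactification need not be equivariant, and no condition is imposed on its boundary.
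\end{eg}

\begin{rem}\label{rem:remain}
By Theorem \ref{thm:convex}, a counterexample to (\ref{eq:M}) must contain a compact set near which $\alpha$ is K\"{a}hler, but which has no weakly pseudoconvex K\"{a}hler neighbourhood. Theorem \ref{thm:local} gives no control on the convexity of the boundary of $\supp\psi$. On the other hand, the proof of Lemma \ref{lem:step} needs pseudoconvexity in order to solve the global equation (\ref{eq:b}). We do not know how to treat K\"{a}hler regions whose boundary has a concave direction.
\end{rem}

\begin{thebibliography}{LMMQ}

\bibitem[BK]{BK} Z.~B{\l}ocki and S.~Ko{\l}odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem[Bou]{Bou} S.~Boucksom, \emph{On the volume of a line bundle}, Internat. J. Math. \textbf{13} (2002), 1043--1063.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"{a}hler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

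\bibitem[CZ]{CZ} J.~Chu and B.~Zhou, \emph{Optimal regularity of plurisubharmonic envelopes on compact Hermitian manifolds}, Sci. China Math. \textbf{62} (2019), 371--380.

\bibitem[Dem85]{Dem85} J.-P.~Demailly, \emph{Champs magn\'{e}tiques et in\'{e}galit\'{e}s de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier \textbf{35} (1985), 189--229.

\bibitem[Dem]{DemBook} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem[DP]{DP} J.-P.~Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"{a}hler cone of a compact K\"{a}hler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem[DS]{DS} J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. \textbf{79} (1995), 487--513.

\bibitem[EGZ]{EGZ} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Viscosity solutions to degenerate complex Monge--Amp\`{e}re equations}, Comm. Pure Appl. Math. \textbf{64} (2011), 1059--1094.

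\bibitem[KT]{KT} S.~Ko{\l}odziej and V.~Tosatti, \emph{Morse-type integrals on non-K\"{a}hler manifolds}, arXiv:1906.09614.

\bibitem[Lae]{Lae} L.~Laeng, \emph{Estimations spectrales asymptotiques en g\'{e}om\'{e}trie hermitienne}, thesis, Universit\'{e} de Grenoble I, 2002.

\bibitem[Lam]{Lam} A.~Lamari, \emph{Courants k\"{a}hl\'{e}riens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999), 263--285.

\bibitem[LMMQ]{LMMQ} B.~Liu, X.~Ma, G.~Marinescu and X.~Qin, \emph{Strong transcendental holomorphic Morse inequality on compact K\"{a}hler manifolds}, arXiv:2612.11167.

\bibitem[MM]{MM} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progr. Math. \textbf{254}, Birkh\"{a}user, 2007.

\bibitem[Tos]{Tos} V.~Tosatti, \emph{Transcendental Morse inequality on K\"{a}hler manifolds}, arXiv:2608.30153.

\bibitem[WN]{WN} D.~Witt Nystr\"{o}m, \emph{Duality between the pseudoeffective and the movable cone on a projective manifold}, J. Amer. Math. Soc. \textbf{32} (2019), 675--689.

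\bibitem[XZ]{XZ} M.~Xia and K.~Zhang, \emph{A counterexample to the bounded mass property}, arXiv:2608.21053.

\end{thebibliography}

\end{document}
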